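\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\S{\mathbb S}
\def\e{\varepsilon}
\def\la{\lambda}
\def\pa{\partial}
\def\wto{\rightharpoonup}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[Failure of the energy identity]{Failure of the Energy Identity for the Tension Bienergy in Supercritical Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the energy identity is false for critical points of $\int|\tau(u)|^2$ in every dimension $n\ge5$, already for smooth maps into a round sphere with uniform Morrey bounds. This answers a question of Guo, Kang, Liu and Qi. For $n\ge6$ rectifiability fails as well: the product of any finite measure on $B_1^{n-1}$ with Lebesgue measure in the last variable is a defect measure. Both results come from a family of entire solutions that are exponentially localized around a line and rotate along it.
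\end{abstract}
\maketitle

\section{Introduction}

When solutions of a geometric variational problem converge weakly but not strongly, the lost energy is recorded by a defect measure. In supercritical dimensions one expects this measure to be rectifiable and its density to be a finite sum of energies of bubbles. The second statement is the energy identity. For stationary harmonic maps, rectifiability is due to Lin \cite{Lin}. The identity was proved by Lin--Rivi\`ere \cite{LR} for spheres and by Naber--Valtorta \cite{NV} for all closed targets; see also \cite{DWW}.

For maps from $\Omega\subset\R^n$ into a closed submanifold of a Euclidean space, there are three standard second order energies:
$$
E^{ext}(u)=\int_\Omega|\Delta u|^2,\qquad E(u)=\int_\Omega|\nabla Du|^2,\qquad \tilde E(u)=\int_\Omega|\tau(u)|^2 .
$$
Here $\tau(u)=\operatorname{trace}\nabla Du$ is the tension field, so $\tilde E$ is the classical bienergy of differential geometry \cite{EL}. In the critical dimension $n=4$, the energy identity holds for $W^{2,2}$-bounded sequences of critical points of each of the three \cite{HM,LaR,WZ}.

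For $n\ge5$, the partial regularity theory \cite{CWY,W2,St} rests on a monotonicity formula derived from inner variations of $E^{ext}$. Moser \cite{Mo} found such a formula for $E$; see also \cite{Sch}. The energy identity was recently proved by Guo--Wang--Xiang \cite{GWX} for $E^{ext}$ and sphere targets, and by Guo--Kang--Liu--Qi \cite{GKLQ} for $E$ and homogeneous targets. Moser observed that no monotonicity formula should be expected for $\tilde E$ without a curvature assumption. Whether the energy identity holds for stationary points of $\tilde E$ with homogeneous targets is posed as an open problem at the end of \cite[Section 1]{GKLQ}. We show that it does not.

Our target is the round sphere $\S^m\subset\R^{m+1}$. With $P_u=I-u\otimes u$ we have $\tau(u)=P_u\Delta u$. The first variation of $\tilde E=\int|\Delta u|^2-(u\cdot\Delta u)^2$ along a tangent field $\xi$ is $2\int\tau\cdot\Delta\xi-(u\cdot\Delta u)\,\tau\cdot\xi$. Hence the Euler--Lagrange equation is
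\begin{equation}\label{EL}
P_u\Delta\tau(u)-(u\cdot\Delta u)\,\tau(u)=0 .
\end{equation}

\begin{definition}
A smooth map into $\S^m$ is \emph{biharmonic} if it solves \eqref{EL}. A \emph{bubble} is a nonconstant biharmonic map $\omega:\R^4\to\S^m$ with $\int_{\R^4}|D^2\omega|^2+|D\omega|^4<\infty$. A \emph{blow-up limit} of a sequence $u_k$ is a subsequential $L^2_{\rm loc}(\R^n)$ limit of $u_k(x_k+r_k\,\cdot)$, where $r_k\to0$.
\end{definition}

Smooth biharmonic maps are stationary for $\tilde E$. Our first main result is the following.

\begin{theorem}\label{thm:main}
There are an integer $m_0$ and a nonempty open interval $I\subset(0,\infty)$ with the following property. For all $n\ge5$, $m\ge m_0$ and $\Theta\in I$, there are smooth biharmonic maps $u_k:\R^n\to\S^m$ such that:
\begin{enumerate}
\item $\displaystyle\sup_{k,x,r}\ r^{4-n}\int_{B_r^n(x)}\big(|D^2u_k|^2+|Du_k|^4\big)<\infty$;
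\item $u_k$ converges weakly in $W^{2,2}(B_1^n)$ to a constant, and
$$|\tau(u_k)|^2dx\wto\Theta\,\mathcal H^{n-4}\llcorner\big(\{0\}\times\R^{n-4}\big);$$
\item every blow-up limit that is invariant along an $(n-4)$-plane is constant.
\end{enumerate}
Moreover, for almost every $\Theta\in I$ there are no bubbles $\omega_1,\dots,\omega_l:\R^4\to\S^m$ with $\Theta=\sum_i\tilde E(\omega_i)$.
\end{theorem}

Thus the defect measure is rectifiable and the Morrey bounds usually drawn from monotonicity hold, yet no bubble forms. Bubbles unrelated to the sequence cannot account for the density either. Our second main result shows that from dimension six on, the defect measure can be arbitrary in all but one direction.

\begin{theorem}\label{thm:measure}
For each $n\ge6$ there is $m$ with the following property. For every finite nonnegative Radon measure $\mu$ on $B_1^{n-1}$, there are smooth biharmonic maps $u_k:B_1^n\to\S^m$ that converge weakly in $W^{2,2}(B_1^n)$ to a constant and satisfy
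$$|\tau(u_k)|^2dx\wto\mu\otimes\mathcal L^1\qquad\text{as Radon measures on }B_1^n.$$
\end{theorem}

In particular the defect measure can be Lebesgue measure, can have any dimension in $[1,n]$, or can be any positive multiple of $\mathcal H^{n-4}$ on a plane. Dimensions below $1$ are impossible by Proposition \ref{prop:sharp}. The choice $\mu=\delta_0$ shows that $r^{4-n}\int_{B_r}|\tau(u)|^2$ admits no bound, uniform in $r$, in terms of $\|u\|_{W^{2,2}(B_1)}$. This confirms Moser's expectation for $n\ge6$.

Both theorems rely on the following solutions, which we call \emph{strings}.

\begin{theorem}\label{thm:string}
Let $d\ge4$. There are $m$, a point $p\in\S^m$ and a nonempty open interval $I\subset(0,\infty)$ such that for each $\Theta\in I$ there is a smooth biharmonic map
$$U:\R^d\times\R\to\S^m,\qquad U(z,t)=e^{tK}V(z),$$
with the following properties.
\begin{enumerate}
\item $K$ is skew-symmetric, $\ker K=\R p$, and its other eigenvalues are $\pm i\alpha_1,\pm i\alpha_2$ with $\alpha_1,\alpha_2\ge2$.
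\item $V(0)=-p$, $DV(0)=0$, and $|D^i(V-p)|\le C_ie^{-|z|}$ for all $i\ge0$.
\item $V(Sz)=\varrho(S)V(z)$ for $S\in O(d)$. Here $\varrho$ is an orthogonal representation that commutes with $K$, fixes $p$ and satisfies $\varrho(-I)=I$.
\item $\int_{\R^d}|\tau(U)|^2(z,t)\,dz=\Theta$ for every $t$.
\end{enumerate}
\end{theorem}

The proofs have four steps.
\begin{enumerate}
\item We construct $V$ as a thin spherical wall joining $-p$ to $p$. The wall carries two eigenmaps of nearby degrees, which rotate at different speeds. A mixture of the two is in equilibrium at a positive radius.
\item For $d=4$ we rescale one string and apply Sard's theorem to the energies of bubbles.
\item We show that the linearization at a string is invertible for generic complex frequencies in $t$.
\item We use this to glue many strings, without a nondegeneracy assumption.
\end{enumerate}
Reduction by eigenmaps is classical \cite{ER} and has been applied to biharmonic maps in \cite{MR,Co}. The finite dimensional reduction in Step 1 is of the kind used in \cite{AMN} for solutions concentrating on spheres. Step 3 follows Thomas's idea \cite{Th} of excluding flat bands by large complex quasimomenta. Step 4 ends with a Gaussian weighted estimate of the type introduced by Tr\`eves \cite{Tr}.

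The target dimension in our construction is large, and we have not estimated it. We also do not address rectifiability when $n=5$.

\section{Construction of strings}

\subsection{Reduction to an ordinary differential system}

Let $Y_\ell:\S^{d-1}\to\R^{d_\ell}$ be given by an orthonormal basis of the spherical harmonics of degree $\ell$, multiplied by a constant so that $|Y_\ell|=1$. It is $O(d)$-equivariant, and $\Delta Y_\ell=-\mu_\ell Y_\ell$ with $\mu_\ell=\ell(\ell+d-2)$. For even integers $\ell,j>0$ and $b\in\R$ put
\begin{equation}\label{param}
\e=\mu_\ell^{-1/2},\qquad a=\e(\mu_{\ell+j}-\mu_\ell),\qquad \alpha_1=\frac1\e,\qquad\alpha_2=\frac{\sqrt{1+\e b}}{\e}.
\end{equation}
We shall fix $j$, keep $b$ bounded and take $\ell$ large, so that $\e\to0$ and $a\to2j$.

Write $z=r\theta$ with $|\theta|=1$. For a curve $v=(v_0,v_1,v_2):(0,\infty)\to\S^2$ set
\begin{equation}\label{ansatz}
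U(z,t)=\big(v_0(r),\ v_1(r)e^{i\alpha_1t}Y_\ell(\theta),\ v_2(r)e^{i\alpha_2t}Y_{\ell+j}(\theta)\big).
\end{equation}
This map takes values in the unit sphere of $\R\oplus\C^{d_\ell}\oplus\C^{d_{\ell+j}}$, which we regard as the real space $\R^{m+1}$. Let $p=(1,0,0)$.

We have $U=\iota v$ for a linear isometry $\iota=\iota_{\theta,t}:\R^3\to\R^{m+1}$. For every $\R^3$-valued function $f(r)$ we have $\Delta(\iota f)=\iota\,\mathcal Df$, where
$$
\mathcal D=\pa_r^2+\frac{d-1}r\pa_r-\diag\Big(0,\ \frac{\mu_\ell}{r^2}+\alpha_1^2,\ \frac{\mu_{\ell+j}}{r^2}+\alpha_2^2\Big).
$$
Thus $\tau(U)=\iota w$ with $w=P_v\mathcal Dv$, and \eqref{EL} becomes $P_v\mathcal Dw-(v\cdot\mathcal Dv)w=0$. Since $\mathcal D$ is symmetric for $r^{d-1}dr$, the computation that gave \eqref{EL} shows that this is the Euler--Lagrange equation of
\begin{equation}\label{red}
\int_0^\infty|P_v\mathcal Dv|^2r^{d-1}dr .
\end{equation}

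Introduce the variable $\sigma\in\R$ by $d\sigma=\sqrt{1+r^{-2}}\,dr$ and $\sigma(1)=0$. With $\varpi=(1+r^2)^{-1/2}$, define three functions of $\sigma$:
$$
g=r^{d-4}(1+r^2)^{3/2},\qquad h=\varpi\,(d-1-\varpi^2),\qquad q=\frac{a+br^2}{1+r^2}.
$$
The functions $h$, $q$, $\pa_\sigma\log g$ and $\pa_\sigma\varpi$ are polynomials in $\varpi\in(0,1)$. Hence $h$, $q$ and $\pa_\sigma\log g$ are bounded together with all their $\sigma$-derivatives.

Given $\sigma_0$, put $\sigma=\sigma_0+\e s$. A direct computation gives $P_v\mathcal Dv=\e^{-2}(1+r^{-2})T(v)$, where
$$
T(v)=P_v\big(v_{ss}+\e h\,v_s-\diag(0,1,1+\e q)\,v\big).
$$
The energy \eqref{red} equals $\e^{-3}\int_\R g\,|T(v)|^2ds$. In these formulas $g,h,q$ are evaluated at $\sigma_0+\e s$.

\subsection{The finite dimensional reduction}

In this subsection $\e$, $a$ and $b$ are independent parameters. Let $\varphi=\sech s$, and for $\beta\in\R$ consider the orthonormal frame
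\begin{gather*}
\kappa=(\tanh s,\ \varphi\cos\beta,\ \varphi\sin\beta),\\
e_1=(\varphi,\ -\tanh s\cos\beta,\ -\tanh s\sin\beta),\qquad e_2=(0,-\sin\beta,\cos\beta).
\end{gather*}
Then $\pa_s\kappa=\varphi e_1$, $\pa_\beta\kappa=\varphi e_2$ and $\pa_se_1=-\varphi\kappa$. It follows that $T(\kappa)=0$ when $\e=0$, and that the linearization there acts on each of the two components in the frame $e_1,e_2$ as
$$L=\pa_s^2-1+2\varphi^2 .$$

Let $\mathcal C^i$ be the Banach space of $C^i$ maps $\eta:\R\to\R^2$ whose derivatives of order at most $i$ are $O(e^{-|s|/2})$. Let $\Pi$ be the $L^2$ projection onto $\varphi\,\R^2$, and put $\mathcal C^i_\perp=\mathcal C^i\cap\ker\Pi$. Since $L\varphi=0$, variation of constants shows that $L:\mathcal C^{i+2}_\perp\to\mathcal C^i_\perp$ is an isomorphism.

We look for solutions of the form
\begin{equation}\label{chart}
v=\sqrt{1-\e^2|\eta|^2}\,\kappa+\e(\eta_1e_1+\eta_2e_2),\qquad\eta\in\mathcal C^4 .
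\end{equation}
For such $v$ set $J_\e(\eta,\sigma_0,\beta)=\e^{-2}\int_\R g\,|T(v)|^2ds$.

\begin{lemma}\label{lem:LS}
Let $(\sigma_0,\beta,a,b)$ range over a bounded open set. For small $\e$ there is a $C^2$ family $\eta_\e(\sigma_0,\beta,a,b)\in\mathcal C^4_\perp$ with the following properties.
\begin{enumerate}
\item As $\e\to0$, the function $\Phi_\e=J_\e(\eta_\e,\sigma_0,\beta)$ converges in $C^2$, in all four parameters, to
$$\Phi=g(\sigma_0)\Big(2h(\sigma_0)^2+\tfrac12q(\sigma_0)^2\sin^22\beta\Big).$$
\item If $\pa_{\sigma_0}\Phi_\e=\pa_\beta\Phi_\e=0$, then the curve \eqref{chart} with $\eta=\eta_\e$ solves the Euler--Lagrange equation of \eqref{red}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\e\mathcal T\in\R^2$ be the components of $T(v)$ in the frame obtained by orthonormalizing $P_ve_1,P_ve_2$. Taylor's formula gives
$$\mathcal T=L\eta+G(s,\sigma_0+\e s,\beta)+\e\mathcal R,$$
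where
$$G(s,\sigma,\beta)=\varphi(s)\big(h(\sigma)+q(\sigma)\sin^2\beta\tanh s,\ -q(\sigma)\sin\beta\cos\beta\big).$$
The remainder $\mathcal R$ is a smooth function of $(\eta,\eta_s,\eta_{ss})$ and of $\e,\beta,\varphi,\tanh s,h,q$. It vanishes when $(\eta,\eta_s,\eta_{ss})=0$.

Since $g(\sigma_0+\e s)\le Ce^{C\e|s|}$, the integral $J_\e=\int g|\mathcal T|^2$ converges for small $\e$. Integration by parts gives
$$D_\eta J_\e[\zeta]=2\int g\,\mathcal E\cdot\zeta,\qquad\mathcal E=g^{-1}(D_\eta\mathcal T)^*(g\mathcal T).$$
Put $G_0=G(\cdot,\sigma_0,\beta)$. Each $s$-derivative falling on $g$ produces a factor $\e$. Also $G-G_0=O(\e(1+|s|)e^{-|s|})$, together with its derivatives. Hence
\begin{equation}\label{E}
\mathcal E=L(L\eta+G_0)+O(\e)\qquad\text{in }\mathcal C^0 .
\end{equation}
This holds uniformly for $\eta$ bounded in $\mathcal C^4$, and it can be differentiated any number of times in $\eta$ and in the four parameters.

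Since $L^2:\mathcal C^4_\perp\to\mathcal C^0_\perp$ is invertible, the implicit function theorem gives $\eta_\e\in\mathcal C^4_\perp$ with $(1-\Pi)\mathcal E=0$. It converges, in $C^2$ with respect to the parameters, to the solution $\eta_0$ of $L(L\eta_0+G_0)=0$. This last equation means that
$$L\eta_0+G_0=\Pi G_0=\varphi\,\big(h(\sigma_0),\,-q(\sigma_0)\sin\beta\cos\beta\big).$$
As $\int\varphi^2=2$, dominated convergence yields (1).

For (2), write $\mathcal E=\varphi c$ with $c\in\R^2$. The energy depends only on $v$ as a function of $\sigma$. With $\eta$ fixed, replacing $\sigma_0$ by $\sigma_0+\e\delta$ replaces $v(s)$ by $v(s-\delta)$, and changing $\beta$ rotates $v$. In the original chart $\eta_i=\e^{-1}v\cdot e_i$, these two variations are $-\e^{-1}(\varphi,0)+O(1)$ and $\e^{-1}(0,\varphi)+O(1)$ in $\mathcal C^2$. The dependence of $\eta_\e$ on the parameters adds further $O(1)$ terms. Therefore
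$$\big(-\e^2\pa_{\sigma_0}\Phi_\e,\ \e\,\pa_\beta\Phi_\e\big)=\big(4g(\sigma_0)I+o(1)\big)c .$$
At a critical point we get $c=0$, and so $\mathcal E=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:string}}

\begin{proof}
Along $\beta=\pi/4$ we have $\pa_\beta\Phi=\pa_\beta\pa_{\sigma_0}\Phi=0$ and $\pa_\beta^2\Phi=-4gq^2$. Put
$$\gamma=\frac{9-2d}{2d-1}>-1,\qquad x=r^2 .$$
For $b=\gamma a$ and $\beta=\pi/4$,
$$2a^{-2}\Phi=\Psi(x)+4a^{-2}gh^2,\qquad\Psi(x)=\frac{x^{(d-4)/2}(1+\gamma x)^2}{(1+x)^{1/2}} .$$
Using $\gamma/(1+\gamma)=(9-2d)/8$, we find
\begin{align*}
(\log\Psi)'(1)&=\frac{d-4}2+\frac{9-2d}4-\frac14=0,\\
(\log\Psi)''(1)&=-\frac{d-4}2-\frac{(9-2d)^2}{32}+\frac18 .
\end{align*}
The second number is $3/32$ for $d=4$ and is negative for $d\ge5$. The function $gh^2$ does not depend on $a$. We can therefore fix a large even $j$ such that, for $(a,b)=(2j,2\gamma j)$, the function $\Phi$ has a nondegenerate critical point with $\beta=\pi/4$, $r$ close to $1$ and $q>0$. At this point
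$$\pa_b\Phi=\frac{g\,q\,r^2}{1+r^2}>0 .$$

Now fix a large even $\ell$ and define $\e,a,\alpha_1,\alpha_2$ by \eqref{param}. We may assume that $\e<1/10$ and $\alpha_2\ge2$. By Lemma \ref{lem:LS}, for $b$ near $2\gamma j$ the function $\Phi_\e$ has a critical point that is $C^1$ in $b$, and the critical value has positive $b$-derivative. The corresponding map \eqref{ansatz} solves \eqref{EL} for $z\ne0$. Its energy per unit length is $|\S^{d-1}|\e^{-1}\Phi_\e$, which covers an open interval $I$ as $b$ varies. The dimension $m$ does not depend on $b$.

It remains to examine the two ends. By \eqref{chart}, the difference $v\mp(1,0,0)$ and its first four $s$-derivatives are $O(e^{-|s|/2})$ as $s\to\pm\infty$. We have $\sigma=\log r+O(1)$ near $0$ and $\sigma=r+O(1)$ near infinity. So for $i\le4$,
$$
|D^i(U+p)|\le Cr^{\frac1{2\e}-i}\quad(r\le1),\qquad|D^i(U-p)|\le Ce^{-\frac r{2\e}}\quad(r\ge1).
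$$
Thus $U$ extends to a $C^4$ solution across $z=0$. Equation \eqref{EL} and the constraint $|U|=1$ express $\Delta^2U$ as a polynomial in $U$ and its derivatives of order at most three. Schauder estimates now give smoothness and (2). Properties (1) and (3) follow from \eqref{ansatz}, since $\ell$ and $\ell+j$ are even.
\end{proof}

\section{Failure of the energy identity}

\subsection{Energies of bubbles}

\begin{lemma}\label{lem:Sard}
For every $m$, the finite sums $\sum_{i=1}^l\tilde E(\omega_i)$ of energies of bubbles $\omega_i:\R^4\to\S^m$ form a Lebesgue null set.
\end{lemma}

\begin{proof}
For sphere-valued maps $|\tau(u)|^2=|\Delta u|^2-|Du|^4$. Hence \eqref{EL} says that $\Delta^2u+2\Div(|Du|^2Du)$ is parallel to $u$. In dimension four this condition is M\"obius invariant.

Let $\omega$ be a bubble. By Hardy's inequality $|x|^{-1}D\omega\in L^2$, so the map $\omega(x/|x|^2)$ lies in $W^{2,2}_{\rm loc}(\R^4)$. It is biharmonic away from the origin. Since a point has zero $W^{2,2}$-capacity, it is weakly biharmonic on $\R^4$. Weak $W^{2,2}$ critical points of $\tilde E$ in dimension four are smooth \cite{W1}. Thus stereographic projection turns $\omega$ into a smooth critical point $\bar\omega:\S^4\to\S^m$ of
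$$\mathcal P(u)=\int_{\S^4}|\Delta u|^2+2|du|^2-|du|^4,$$
and $\mathcal P(\bar\omega)=\tilde E(\omega)$.

Fix $l$ and consider $\sum_i\mathcal P(u_i)$ on the separable Hilbert manifold $H^8(\S^4,\S^m)^l$. At a smooth critical point its Hessian is a self-adjoint elliptic operator. By Lyapunov--Schmidt reduction, all nearby critical points lie on a smooth finite dimensional submanifold. They are critical for the restricted functional, so their values form a null set by Sard's theorem. Countably many such neighborhoods cover all smooth critical points. Taking the union over $l$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Let $m_0$, $I$ and $U$ be given by Theorem \ref{thm:string} with $d=4$, and regard $\S^{m_0}$ as an equator of $\S^m$. For $x=(z,t,y)\in\R^4\times\R\times\R^{n-5}$ put
$$u_k(z,t,y)=U(kz,kt).$$
The integral of $|D^2u_k|^2+|Du_k|^4$ over $\R^4\times\{(t,y)\}$ is finite and independent of $k$, $t$ and $y$. This gives (1). Since $u_k\to p$ away from $\{z=0\}$ and $|\tau(u_k)|^2=k^4|\tau(U)|^2(kz,0)$, we obtain (2).

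For (3), let $x_k=(z_k,t_k,y_k)$. Then
$$u_k(x_k+r_kx)=e^{kt_kK}\,U(kz_k+kr_kz,\ kr_kt).$$
Along a subsequence, $e^{kt_kK}\to Q\in O(m+1)$ and $kr_k\to\la\in[0,\infty]$. If $\la=0$, the limit is constant because $U$ is Lipschitz. If $\la=\infty$, or if $\la<\infty$ and $|kz_k|\to\infty$, the limit is $p$. In the remaining case it is $QU(z_\infty+\la z,\la t)$ with $0<\la<\infty$.

The map $U$ is not invariant in any direction of $\R^5$. Invariance in a direction with nonzero $z$-component would force $U\equiv p$, by decay. Invariance in $t$ would force $KV=0$, so $V$ would take only the values $\pm p$, which is impossible for a continuous map joining $-p$ to $p$. Hence the last limit is invariant in exactly $n-5$ independent directions. This proves (3). The final assertion follows from Lemma \ref{lem:Sard}.
\end{proof}

\section{Linear theory around a string}

From now on $U$ is a fixed string from Theorem \ref{thm:string}, with $d\ge4$ and $n=d+1$.

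\subsection{An unconstrained second order system}

With $w=\tau(u)$, equation \eqref{EL} is equivalent to the following system for $(u,w)\in T\S^m$:
\begin{equation}\label{sys}
\Delta u=w-|Du|^2u,\qquad\Delta w=-|Du|^2w-\big(|w|^2+2Du\cdot Dw\big)u .
\end{equation}
To remove the constraints, we add scalar unknowns $\rho_1>-1$ and $\rho_2$ satisfying $\Delta\rho_i=\rho_i$, and set
$$W=\big((1+\rho_1)u-p,\ w+\rho_2u\big)\in\R^{2m+2}.$$
The map $(u,w,\rho_1,\rho_2)\mapsto W$ is an analytic diffeomorphism onto an open set. Expanding $\Delta W$ and inserting the four equations gives a system
\begin{equation}\label{W}
\Delta W=F(W,DW).
\end{equation}
Here $F$ is real analytic, $F(0,0)=0$, and $F$ is equivariant under isometries of $\S^m$ that fix $p$.

Conversely, \eqref{W} implies the four equations. Indeed, let $r_1,\dots,r_4$ be their residuals. The constraints give $u\cdot r_1=0$ and $u\cdot r_2=-w\cdot r_1$. Equation \eqref{W} reads
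$$(1+\rho_1)r_1+r_3u=0,\qquad r_2+\rho_2r_1+r_4u=0,$$
so all residuals vanish.

In the rotating frame $W=e^{tK}Z$, the system becomes autonomous:
$$
\mathcal G(Z):=\Delta_zZ+(\pa_t+K)^2Z-F\big(Z,D_zZ,(\pa_t+K)Z\big)=0 .
$$
The string, with $\rho_1=\rho_2=0$, gives an exponentially decaying solution $Z_0(z)$. The linearization of $\mathcal G$ at $Z_0$ has the form $\mathcal L(\pa_t)$, where $\mathcal L(\zeta):X^2\to X^0$ is a quadratic polynomial in $\zeta\in\C$. Here
$$X^i=e^{-\langle z\rangle/2}\,C^{i,1/2}(\R^d,\C^{2m+2}),\qquad\langle z\rangle=\sqrt{1+|z|^2}.$$

\subsection{Absence of flat bands}

\begin{proposition}\label{prop:flat}
The inverse $\mathcal L(\zeta)^{-1}:X^0\to X^2$ exists as a meromorphic function near $\zeta=0$.
\end{proposition}

\begin{proof}
Let $\mathcal L_\infty(\zeta)$ be the corresponding linearization at $Z=0$. It is triangular, with diagonal entries $\Delta_z+(\zeta\pm i\alpha_l)^2$ and $\Delta_z+\zeta^2-1$. On the path $[0,i]\cup(i+[0,\infty))$, each entry has the form $\Delta_z-c^2$ with $\operatorname{Re}c\ge1$. Such an operator is invertible from $X^2$ to $X^0$ whenever $\operatorname{Re}c>1/2$. The difference $\mathcal L-\mathcal L_\infty$ has order one and decaying coefficients, so it is compact. Thus $\mathcal L$ is a holomorphic Fredholm family of index zero on a connected neighborhood of the path. By the analytic Fredholm theorem, it suffices to find one point of this neighborhood where $\mathcal L$ is injective.

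The group $O(d)$ acts by $Z\mapsto\varrho(S)Z(S^{-1}\cdot)$ and commutes with $\mathcal L$ and $\mathcal L_\infty$.

\smallskip
\noindent\textbf{Claim.} On each isotypic subspace, $\mathcal L(\la+i)$ is injective for all sufficiently large real $\la$.
\smallskip

Assume the Claim. By the analytic Fredholm theorem, injectivity on a given isotypic subspace fails only on a discrete set. There are countably many such subspaces, and a nonzero kernel meets one of them nontrivially. Hence $\mathcal L(\zeta)$ is injective off a countable set, and the proposition follows. We prove the Claim in three steps.

\smallskip
\noindent\emph{Step 1. A radial system.}
Take an element of the kernel in the given subspace. Its $\rho_i$-components are annihilated by $\Delta_z+\zeta^2-1$, so they vanish. It is then determined by the variation $\xi$ of $u$ and the tangential part $\eta$ of the variation of $w$. In the rotating frame these are smooth sections of $V^*T\S^m\otimes\C$.

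Intrinsically, \eqref{sys} reads $\tau(u)=w$ and $\nabla_\alpha\nabla_\alpha w+R(w,\pa_\alpha u)\pa_\alpha u=0$, where $R$ is the curvature of $\S^m$. Linearizing gives
$$
\nabla_\alpha\nabla_\alpha\xi=C_1(\xi,\eta),\qquad\nabla_\alpha\nabla_\alpha\eta=B^\alpha\nabla_\alpha\xi+C_2(\xi,\eta).
$$
The coefficients are smooth, bounded and equivariant, and $|B^\alpha|\le C|DU|$. In particular $B^\alpha$ vanishes at $z=0$ and decays at infinity. For $\zeta=\la+i$, the derivative $\nabla_t$ acts as $\la+iH$, where
$$H=1-iP_VK$$
is Hermitian on the fibres.

Trivialize the bundle by radial parallel transport from the fibre $E_0$ at $z=0$. The connection form has no radial component, is $O(\min(r,1))$, and has bounded derivatives. Along each ray, $H$ converges to a limit $H_\infty$ with eigenvalues $1\pm\alpha_l\ne0$.

Put $y(r)=r^{(d-1)/2}(\xi,\eta)(r\,\cdot)$. It takes values in $\mathcal V\oplus\mathcal V$, where $\mathcal V$ is an isotypic subspace of $L^2(\S^{d-1},E_0)$. By Frobenius reciprocity $\mathcal V$ is finite dimensional. We obtain
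\begin{equation}\label{ode}
y''+\la^2y-\frac{\Lambda^2-\frac14}{r^2}\,y=-2i\la Hy+B_1y'+\la B_2y+O(|y|),
\end{equation}
uniformly in $r$ and $\la$. The matrices $B_1(r)$ and $B_2(r)$ are bounded and continuous, and they tend to zero at infinity. They map the first component to the second and annihilate the second.

The operator $\Lambda\ge1$ multiplies a spherical harmonic of degree $k$ by $k+\frac{d-2}2$. The element $-I\in O(d)$ acts as a scalar on $\mathcal V$ and trivially on $E_0$. Therefore all degrees occurring in $\mathcal V$ have the same parity, and
\begin{equation}\label{parity}
e^{i\pi\Lambda}\ \text{is a scalar.}
\end{equation}

\noindent\emph{Step 2. The limit $\la\to\infty$.}
Suppose that nonzero kernel elements exist along a sequence $\la\to\infty$. Both $y$ and $y'$ tend to zero at $0$ and at infinity. Normalize so that $\max(|y|+|y'|/\la)=1$, and let $r_\la$ be a maximum point. Set
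$$a_\pm=e^{\mp i\la r}\Big(y\pm\frac{y'}{i\la}\Big),\qquad\text{so that}\qquad a_\pm'=\pm e^{\mp i\la r}\,\frac{y''+\la^2y}{i\la}.$$
By \eqref{ode},
\begin{equation}\label{lip}
|a_\pm|\le1,\qquad|a_\pm'|\le C\big(1+\la^{-1}r^{-2}\big).
\end{equation}
A subsequence of $a_\pm$ converges locally uniformly on $(0,\infty)$ to bounded Lipschitz functions $A_\pm$. In the integrated equation for $a_\pm$, the terms containing $e^{\pm2i\la r}$ disappear by the Riemann--Lebesgue lemma. Hence
\begin{equation}\label{transport}
A_\pm'=\big(\mp H+\tfrac12(B_1\mp iB_2)\big)A_\pm .
\end{equation}

The system $A'=\mp H_\infty A$ has no nonzero bounded solution on $\R$, because $H_\infty$ is Hermitian and invertible. Applied to limits of translates of $A_\pm$, this shows that $A_\pm(r)\to0$ as $r\to\infty$. It also shows that $r_\la$ is bounded. Otherwise $a_\pm(r_\la+\cdot)$ would subconverge to bounded solutions of that system, not both zero.

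Near the origin consider $\tilde y(x)=y(x/\la)$. It satisfies
$$\tilde y''+\tilde y-(\Lambda^2-\tfrac14)x^{-2}\tilde y=O(\la^{-1}).$$
Since $\Lambda^2-\frac14\ge\frac34$, the function $Cx^{5/4}$ is a barrier on $(0,1)$ for each component in an eigenbasis of $\Lambda$. So $|\tilde y|\le Cx^{5/4}$ and $|\tilde y''|\le Cx^{-3/4}$ there. A subsequence therefore converges in $C^1_{\rm loc}[0,\infty)$ to a bounded solution of the homogeneous equation. This solution is $\sqrt x\,J_\Lambda(x)c$ for some $c\in\mathcal V\oplus\mathcal V$, where $J_\Lambda$ is the Bessel function.

Put $\vartheta=\frac\pi2(\Lambda+\frac12)$. For large $x$ we have $\sqrt xJ_\Lambda(x)=\sqrt{2/\pi}\cos(x-\vartheta)+O(1/x)$, together with the first derivative. By \eqref{lip},
\begin{equation}\label{match}
|a_\pm(r)-a_\pm(x/\la)|\le C(r+1/x)\qquad\text{for }r\ge x/\la .
\end{equation}
Letting $\la\to\infty$, and then $x\to\infty$ and $r\to0$, we get
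\begin{equation}\label{A0}
A_\pm(0)=\sqrt{2/\pi}\;e^{\mp i\vartheta}c .
\end{equation}

\noindent\emph{Step 3. Contradiction.}
By \eqref{parity} and \eqref{A0}, $A_-(0)$ is a unimodular scalar multiple of $A_+(0)$. The first components satisfy $(A^1_\pm)'=\mp HA^1_\pm$. Since $H$ is Hermitian, $\langle A^1_+,A^1_-\rangle$ is constant. It vanishes at infinity and has modulus $|A_+^1(0)|^2$ at $0$. Hence $A^1_\pm\equiv0$.

By \eqref{transport}, the second components now satisfy the same equations, so they vanish too. Thus $A_\pm\equiv0$ and $c=0$. Together with \eqref{match}, this shows that $a_\pm\to0$ uniformly on bounded subsets of $[0,\infty)$. That contradicts the normalization at $r_\la$ and proves the Claim.
\end{proof}

\section{Prescribing the defect measure}

\subsection{Gluing of strings}

\begin{proposition}\label{prop:glue}
Let $R$ be sufficiently large. Let $z_1,\dots,z_N\in B^d_{2R}$ have mutual distances at least $(\log R)^2$, and put $U_i(z,t)=U(z-z_i,t)$. Then there is a smooth biharmonic map $u:B_R^n\to\S^m$ with
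$$
\Big\|u-p-\sum_i(U_i-p)\Big\|_{W^{2,2}(B_R^n)}+\Big\|\tau(u)-\sum_i\tau(U_i)\Big\|_{L^2(B_R^n)}\le1 .
$$
\end{proposition}

\begin{proof}
Constants depend only on $U$, and $N\le CR^d$. We call a quantity \emph{negligible} if it is $O(R^{-A})$ for every $A$. An example is $\delta=e^{-(\log R)^2/8}$. We first reduce the error to $e^{-R^3}$ using corrections that are polynomial in $t$. We then remove it using a right inverse of norm $e^{CR^2}$.

\smallskip
\noindent\emph{Step 1. A right inverse on polynomials.}
We measure holomorphic $X^i$-valued functions of $t$ by the supremum of the $X^i$ norm over the complex disc $|t|\le R^4$. By Bernstein's inequality, $\pa_t$ has norm at most $2/R$ on polynomials of degree at most $2R^3$.

By Proposition \ref{prop:flat}, there are an integer $l_0\ge0$ and a convergent power series $\mathcal S(\zeta):X^0\to X^2$ with $\mathcal L(\zeta)\mathcal S(\zeta)=\zeta^{l_0}$. Its coefficients are real operators. For a polynomial $f$ of degree at most $R^3$ define
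$$\Gamma f=\mathcal S(\pa_t)\Big(\int_0^t\Big)^{l_0}f .$$
Then $\mathcal L(\pa_t)\Gamma f=f$. For large $R$, the polynomial $\Gamma f$ and its $t$-derivatives have $X^2$ norm at most $R^C\|f\|$.

\smallskip
\noindent\emph{Step 2. An approximate solution.}
Let $f_1,\dots,f_N$ be $X^0$-valued polynomials of degree at most $R^3$ with $\|f_i\|\le2\delta$. Put
$$
Z_i=(Z_0+\Gamma f_i)(\cdot-z_i),\qquad Z=\sum_{i=1}^NZ_i,\qquad\mathcal I=\mathcal G(Z)-\sum_{i=1}^N\mathcal G(Z_i).
$$
These expressions make sense for complex $t$. Indeed, $F$ extends holomorphically to a neighborhood of the closure of the range of $(Z_0,D_zZ_0,KZ_0)$. On each unit ball in $\R^d$, all the $Z_i$ but at most one are negligible.

Since $F(0)=0$, we have
$$|F(A+B)-F(A)-F(B)|\le C|A||B|$$
for $A$ near that closure and $B$ small. The same inequality holds for H\"older norms on unit balls. Let $\psi_i=e^{-\langle z-z_i\rangle/2}$. Adding the $Z_i$ one at a time, we obtain
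\begin{equation}\label{inter}
\|\mathcal I\|_{C^{0,1/2}(B_1^d(z))}\le C\sum_{i<j}\psi_i(z)\psi_j(z).
\end{equation}
Let $\chi_l=\psi_l/\sum_i\psi_i$, so that $|D\chi_l|\le\chi_l$, and put $\mathcal I_l=(\chi_l\mathcal I)(\cdot+z_l)$. For $i\ne j$,
$$\frac{\psi_i\psi_j}{\sum_k\psi_k}\le\min(\psi_i,\psi_j)\le\delta^2 .$$
Hence $\|\mathcal I_l\|\le R^C\delta^2$ in $X^0$. Taylor's formula also gives
$$\mathcal G(Z_0+\Gamma f_l)=f_l+\mathcal Q_l,\qquad\|\mathcal Q_l\|\le R^C\delta^2 .$$

Let $\mathsf T$ truncate Taylor series in $t$ at degree $\lfloor R^3\rfloor$. By Cauchy's estimates its norm is at most $R^3+1$. The map
$$(f_l)_l\longmapsto\big(-\mathsf T(\mathcal Q_l+\mathcal I_l)\big)_l$$
is holomorphic and bounded by $R^C\delta^2$ on the ball $\max_l\|f_l\|<2\delta$. By Cauchy's estimates again, it is a contraction of the closed ball of radius $\delta$. It preserves real polynomials, so its fixed point is real.

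At the fixed point,
$$\mathcal G(Z)=\sum_l\big[(1-\mathsf T)(\mathcal Q_l+\mathcal I_l)\big](\cdot-z_l).$$
This is bounded by $1$ for $|t|\le R^4$ and vanishes to order at least $R^3$ at $t=0$. The Schwarz lemma gives
\begin{equation}\label{tiny}
|\mathcal G(Z)|\le e^{-R^3}\qquad\text{for }|t|\le2R .
\end{equation}

\noindent\emph{Step 3. A right inverse on the ball.}
Let $W^*=e^{tK}Z$. On $B^n_{2R}$ its first jet stays in a fixed compact subset of the domain of $F$. So the linearization of \eqref{W} at $W^*$ is $\Delta-1-\mathcal B$, where $\mathcal B$ has order one and uniformly bounded coefficients. Extend these coefficients by zero outside $B^n_{2R}$.

For $c\in\R$ and $\gamma>0$, the operator $\pa_t-c$ on $L^2(\R,e^{-\gamma t^2}dt)$ is unitarily equivalent to $\mathsf a=\pa_t+\gamma t-c$ on $L^2(\R)$. We have $\mathsf a\mathsf a^*=\mathsf a^*\mathsf a+2\gamma$. Hence $\mathsf a^*(\mathsf a\mathsf a^*)^{-1}$ yields a right inverse $M_c$ of $\pa_t-c$, of norm at most $(2\gamma)^{-1/2}$. For $c>0$, the function $\xi=(M_c-M_{-c})f/(2c)$ satisfies
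$$\xi'=\tfrac12(M_c+M_{-c})f,\qquad\xi''-c^2\xi=f .$$
Take the Fourier transform in $z$, with dual variable $k$, and use $c=\sqrt{1+|k|^2}$. This gives a right inverse $M$ of $\Delta-1$ on $L^2(\R^n,e^{-\gamma t^2}dx)$ with
$$\|Mf\|+\|DMf\|\le C\gamma^{-1/2}\|f\| .$$

Fix $\gamma$, independently of $R$, so that $\|\mathcal BM\|\le\frac12$. Then $M(1-\mathcal BM)^{-1}$ is a right inverse of $\Delta-1-\mathcal B$. Apply it to $f\in L^{2n}(B^n_R)$, extended by zero. On $B^n_{2R}$ the weight is at least $e^{-4\gamma R^2}$. Interior elliptic estimates on unit balls therefore give a right inverse
$$L^{2n}(B^n_R)\to W^{2,2n}(B^n_R)\subset C^1(\overline{B^n_R})$$
of norm at most $e^{CR^2}$.

\smallskip
\noindent\emph{Step 4. The exact solution.}
The nonlinear remainder in \eqref{W} is quadratic in the $C^1$ norm. By \eqref{tiny}, Step 3 and the contraction principle, \eqref{W} has a real solution $W$ on $B^n_R$ with
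$$\|W-W^*\|_{W^{2,2n}(B^n_R)}\le e^{-R^3/2}.$$
It is smooth by elliptic regularity. By Section 4.1, its $u$-component is biharmonic and its $w$-component is $\tau(u)$.

Put $W_i=(U_i-p,\tau(U_i))$. Then $W-\sum_iW_i$ is negligible in $W^{2,2n}(B^n_R)$. Let $\pi$ be the analytic map $W\mapsto(u-p,w)$. It satisfies $\pi(0)=0$ and $\pi(W_i)=W_i$. As in \eqref{inter}, the difference $\pi(\sum_iW_i)-\sum_iW_i$ is negligible in $C^2$. Hence $\pi(W)-\sum_iW_i$ is negligible in $W^{2,2}(B^n_R)$, which proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:measure}}

\begin{proof}
Let $d=n-1\ge5$, and let $U$ be a string with energy $\Theta$ per unit length. Partition $\R^d$ into half-open cubes $Q$ of side $1/\log k$. In each $Q$ choose $\lfloor k^{d-4}\mu(Q)/\Theta\rfloor$ points of the lattice $k^{-1}(\log k)^2\mathbb Z^d$. This is possible for large $k$, because $Q$ contains at least $ck^d(\log k)^{-3d}$ lattice points. Call the chosen points $z_1/k,\dots,z_N/k$.

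We have $N\le Ck^{d-4}$. The mass lost in rounding is at most $Ck^{4-d}(\log k)^d$, which tends to zero since $d\ge5$. Therefore
\begin{equation}\label{approx}
\Theta\,k^{4-d}\sum_i\delta_{z_i/k}\wto\mu .
\end{equation}

Apply Proposition \ref{prop:glue} with $R=k$, and set $u_k(x)=u(kx)$ for $x\in B_1^n$. Products involving two different strings are negligible, by exponential decay. So for $i=0,1,2$,
$$\int_{B_1^n}|D^i(u_k-p)|^2\le Ck^{2i-n}(Nk+1)\le Ck^{2i-4}.$$
Thus $u_k\wto p$ in $W^{2,2}(B_1^n)$. For the same reason,
$$|\tau(u_k)|^2-\sum_ik^4|\tau(U)|^2(kz-z_i,0)\longrightarrow0\qquad\text{in }L^1(B_1^n).$$
The $i$-th summand is independent of $t$, has $z$-integral $\Theta k^{4-d}$, and is concentrated at scale $1/k$ around $z_i/k$. The conclusion follows from \eqref{approx}.
\end{proof}

We finish by showing that the range of dimensions in Theorem \ref{thm:measure} is optimal.

\begin{proposition}\label{prop:sharp}
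Let $n\ge5$, and let $u_k:B_1^n\to\S^m$ be biharmonic maps that converge weakly in $W^{2,2}$ to a constant. If $|\tau(u_k)|^2dx\wto\nu$, then $\nu$ vanishes on every $\mathcal H^1$-null set.
\end{proposition}

\begin{proof}
Write $\tau_k=\tau(u_k)$. For $X\in C_0^\infty(B_1^n,\R^n)$, stationarity gives
$$
\int\big(|\tau_k|^2\delta_{\alpha\beta}-4\,\tau_k\cdot\pa_{\alpha\beta}u_k\big)\,\pa_\alpha X^\beta=2\int(\tau_k\cdot\pa_\beta u_k)\,\Delta X^\beta .
$$
The right side tends to zero, because $Du_k\to0$ in $L^2$. The tensors on the left therefore subconverge to a divergence-free matrix-valued measure with trace $(n-4)\nu$. Its rows are locally normal $1$-currents, and these do not charge $\mathcal H^1$-null sets \cite[4.1.21]{Fe}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMN} A. Ambrosetti, A. Malchiodi and W.-M. Ni, \emph{Singularly perturbed elliptic equations with symmetry: existence of solutions concentrating on spheres, I}, Comm. Math. Phys. 235 (2003).

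\bibitem{CWY} S.-Y. A. Chang, L. Wang and P. C. Yang, \emph{A regularity theory of biharmonic maps}, Comm. Pure Appl. Math. 52 (1999).

\bibitem{Co} M. K. Cooper, \emph{Supercritical equivariant biharmonic maps from $\R^5$ into $S^5$}, arXiv:2002.04876.

\bibitem{DWW} Z. Dai, H. Wang and W. Wang, \emph{$W^{2,1}$ estimate for stationary harmonic maps}, arXiv:2612.14977.

\bibitem{EL} J. Eells and L. Lemaire, \emph{Selected topics in harmonic maps}, CBMS Regional Conf. Ser. in Math. 50, 1983.

\bibitem{ER} J. Eells and A. Ratto, \emph{Harmonic maps and minimal immersions with symmetries}, Ann. of Math. Stud. 130, 1993.

\bibitem{Fe} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{GKLQ} C.-Y. Guo, Y.-T. Kang, M.-L. Liu and W.-J. Qi, \emph{Energy identity for intrinsic stationary biharmonic mappings into homogeneous spaces in supercritical dimensions}, arXiv preprint, August 2026.

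\bibitem{GWX} C.-Y. Guo, C. Wang and C.-L. Xiang, \emph{Energy identity for stationary biharmonic mappings into spheres in supercritical dimensions}, preprint, 2026.

\bibitem{HM} P. Hornung and R. Moser, \emph{Energy identity for intrinsically biharmonic maps in four dimensions}, Anal. PDE 5 (2012).

\bibitem{LaR} P. Laurain and T. Rivi\`ere, \emph{Energy quantization for biharmonic maps}, Adv. Calc. Var. 6 (2013).

\bibitem{Lin} F.-H. Lin, \emph{Gradient estimates and blow-up analysis for stationary harmonic maps}, Ann. of Math. 149 (1999).

\bibitem{LR} F.-H. Lin and T. Rivi\`ere, \emph{Energy quantization for harmonic maps}, Duke Math. J. 111 (2002).

\bibitem{MR} S. Montaldo and A. Ratto, \emph{A general approach to equivariant biharmonic maps}, arXiv:1109.6207.

\bibitem{Mo} R. Moser, \emph{A variational problem pertaining to biharmonic maps}, Comm. Partial Differential Equations 33 (2008).

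\bibitem{NV} A. Naber and D. Valtorta, \emph{Energy identity for stationary harmonic maps}, arXiv:2401.02242.

\bibitem{Sch} C. Scheven, \emph{An optimal partial regularity result for minimizers of an intrinsically defined second-order functional}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).

\bibitem{St} M. Struwe, \emph{Partial regularity for biharmonic maps, revisited}, Calc. Var. Partial Differential Equations 33 (2008).

\bibitem{Th} L. E. Thomas, \emph{Time dependent approach to scattering from impurities in a crystal}, Comm. Math. Phys. 33 (1973).

\bibitem{Tr} F. Tr\`eves, \emph{Relations de domination entre op\'erateurs diff\'erentiels}, Acta Math. 101 (1959).

\bibitem{W1} C. Wang, \emph{Biharmonic maps from $\R^4$ into a Riemannian manifold}, Math. Z. 247 (2004).

\bibitem{W2} C. Wang, \emph{Stationary biharmonic maps from $\R^m$ into a Riemannian manifold}, Comm. Pure Appl. Math. 57 (2004).

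\bibitem{WZ} C. Wang and S. Zheng, \emph{Energy identity of approximate biharmonic maps to Riemannian manifolds and its application}, J. Funct. Anal. 263 (2012).

\end{thebibliography}
\end{document}
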